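\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\EE{\mathbb{E}}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\P{\mathbb{P}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\D{\mathcal{D}}
\def\Nk{\mathcal{N}}
\def\eps{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{SPDEs with nonlinear multiplicative fractional noise: continuity in the Hurst index and the threshold $1/(2H)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article deals with the nonlinear stochastic wave and heat equations on the real line, with a noise that is white in time and fractional in space with index $H\in(\frac14,1)$. We prove that the solution depends continuously on $H$, in law and in $L^p$, uniformly on compact sets. The coefficients are Lipschitz and, when $H<\frac12$, the diffusion coefficient has H\"older regularity greater than $\frac1{2H}$. The rate of convergence is $|H-H_0|$ in probability, which is optimal. For the wave equation we determine the exact threshold: uniqueness and continuity still hold at regularity $\frac1{2H}$, while at any lower regularity both pathwise uniqueness and uniqueness in law may fail. In particular, a Lipschitz condition is not sufficient for any $H<\frac12$.
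\end{abstract}

\medskip

\noindent {\em MSC 2020:} 60B10; 60G22; 60H15

\smallskip

\noindent {\em Keywords:} fractional noise; stochastic heat equation; stochastic wave equation; weak convergence; non-uniqueness

\section{Introduction}

In this article, we study on $[0,T]\times\R$ the stochastic wave equation
\begin{equation}
\left\{\begin{array}{l}
\dfrac{\partial^2u^H}{\partial t^2}=\dfrac{\partial^2u^H}{\partial x^2}+b(t,u^H)+\sigma(t,u^H)\dot W^H,\\[2ex]
u^H(0,\cdot)=u_0,\qquad \dfrac{\partial u^H}{\partial t}(0,\cdot)=v_0,
\end{array}\right.\label{wave}\tag{SWE}
\end{equation}
and the stochastic heat equation
\begin{equation}
\left\{\begin{array}{l}
\dfrac{\partial u^H}{\partial t}=\dfrac12\dfrac{\partial^2u^H}{\partial x^2}+b(t,u^H)+\sigma(t,u^H)\dot W^H,\\[2ex]
u^H(0,\cdot)=u_0.
\end{array}\right.\label{heat}\tag{SHE}
\end{equation}
The Gaussian noise $\dot W^H$ is white in time, and its spatial spectral measure is $c_H|\xi|^{1-2H}d\xi$, where $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. As in \cite{Bezdek,GJQ,Tao}, we build all these noises from one space-time white noise $W$. Namely, $W^H$ is the image of $W$ under the spatial Fourier multiplier
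\[
m_H(\xi)=\sqrt{2\pi c_H}\,|\xi|^{\frac12-H}.
\]

Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\Delta_hf(x)=f(x+h)-f(x)$ for spatial increments. A \emph{solution} is a continuous adapted random field $u$, defined on a filtered probability space carrying $W$, such that for all $(t,x)$
\begin{equation}\label{mild}
u(t,x)=I(t,x)+\int_0^t\!\!\int_\R G_{t-r}(x-y)\big[b(r,u(r,y))\,dy\,dr+\sigma(r,u(r,y))\,W^H(dr,dy)\big]
\end{equation}
almost surely, and such that for all $p\ge2$
\begin{equation}\label{class}
\sup_{t,x}\Big(\|u(t,x)\|_p^2+\int_{|h|\le1}\|\Delta_hu(t,x)\|_p^2\,|h|^{2H-2}dh\Big)<\infty .
\end{equation}
The integral in \eqref{class} is omitted if $H\ge\frac12$. The filtration may be larger than that of $W$. For \eqref{wave}, $G_t=\frac121_{(-t,t)}$ and $I(t,x)=\frac12(u_0(x+t)+u_0(x-t))+G_t*v_0(x)$. For \eqref{heat}, $G_t$ is the centered Gaussian density with variance $t$ and $I(t,\cdot)=G_t*u_0$.

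Giordano, Jolis and Quer-Sardanyons \cite[Thm. 1.1]{GJQ} proved that $u^H\to u^{H_0}$ in law as $H\to H_0\in(\frac14,1)$, in the case where $\sigma(t,z)=z$, $b=0$, $u_0$ is constant and $v_0=0$. The restriction $H>\frac14$ is already necessary in that case \cite{BJQ17}. Our aim is to treat nonlinear coefficients on the same range. We use the following hypotheses, where $\alpha\in(0,1]$.

\begin{itemize}
\item[(A)] The functions $b,\sigma:[0,T]\times\R\to\R$ are measurable, bounded on $[0,T]\times\{0\}$, and Lipschitz in the second variable uniformly in $t$. The function $u_0$ is bounded and H\"older continuous of order $H_0\wedge\frac12$, and $v_0$ is bounded and measurable.
\item[(B$_\alpha$)] The derivative $\sigma'=\partial_z\sigma$ exists and, for some $C,q\ge0$ and all $t,z,z'$,
\[
|\sigma'(t,z)-\sigma'(t,z')|\le C(1+|z|+|z'|)^q|z-z'|^\alpha .
\]
\end{itemize}

\begin{theorem}\label{thm:main}
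Let $H_0\in(\frac14,1)$ and assume {\rm(A)}. If $H_0<\frac12$, assume also {\rm(B$_\alpha$)} with
\[
1+\alpha\ge\frac1{2H_0}\ \text{ for \eqref{wave}},\qquad 1+\alpha>\frac1{2H_0}\ \text{ for \eqref{heat}}.
\]
Then there is a neighborhood $K$ of $H_0$ such that the following holds.
\begin{itemize}
\item[(i)] For any white noise $W$, the equation with index $H_0$ has exactly one solution $u^{H_0}$, and it is a measurable function of $W$. For every $H\in K$, the equation with index $H$ has a solution on some probability space.
\item[(ii)] For $H\in K$, let $u^H$ be any solution, and let $u^{H_0}$ be driven by the same white noise. For every compact $D\subset[0,T]\times\R$ and $p\ge1$,
\[
\lim_{H\to H_0}\EE\Big[\sup_D|u^H-u^{H_0}|^p\Big]=0.
\]
In particular, $u^H\to u^{H_0}$ in law in $\C([0,T]\times\R)$, with the topology of uniform convergence on compact sets.
\item[(iii)] The random variables
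\[
|H-H_0|^{-\gamma}\sup_D|u^H-u^{H_0}|,\qquad H\in K\setminus\{H_0\},
\]
are bounded in probability. Here $\gamma=1$, except in the critical case $1+\alpha=\frac1{2H_0}$, where $\gamma<1$ is arbitrary. If $H_0\ge\frac12$, or if $\sigma$ is affine in $z$, they are bounded in every $L^p(\Omega)$, with $\gamma=1$.
\end{itemize}
\end{theorem}

For instance, if $\sigma'$ is bounded and Lipschitz and $u_0$ is bounded and $\frac12$-H\"older continuous, the theorem applies at every $H_0\in(\frac14,1)$. For the Anderson models of \cite{GJQ}, it replaces continuity in law by local Lipschitz continuity in $L^p(\Omega;\C(D))$. The exponent $\gamma=1$ cannot be improved (Remark \ref{rmk:rate}).

One would like to drop (B$_\alpha$), since a Lipschitz condition is enough for $H_0\ge\frac12$. Our second result shows that this is impossible, and that for the wave equation the exponent in Theorem \ref{thm:main} is exact. For $\alpha\in[0,1)$, let $\sigma_0(z)=(z_+)^{1+\alpha}$ if $z\le1$, and $\sigma_0(z)=1+(1+\alpha)(z-1)$ if $z>1$.

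\begin{theorem}\label{thm:sharp}
Let $H\in(\frac14,\frac12)$ and $1\le1+\alpha<\frac1{2H}$. Consider \eqref{wave} with $b=0$.
\begin{itemize}
\item[(i)] There are compactly supported functions $\sigma\in\C^{1+\alpha}(\R)$, not depending on time, and $u_0\in\C^H(\R)$ such that, with $v_0=1$, the equation has two different solutions driven by the same noise.
\item[(ii)] Let $\rho\ge H$ be a non-integer with $\alpha\rho<\frac12-H$, for example $\rho=H$. There are $\chi\in\C^\infty([0,T])$ and a compactly supported $u_0\in\C^\rho(\R)$ such that, with $\sigma(t,z)=\chi(t)\sigma_0(z)$ and $v_0=0$, the equation has two solutions with different laws.
\end{itemize}
\end{theorem}

One of the solutions in (ii) is deterministic and solves the equation for every Hurst index in $(\frac14,1)$. Thus, even the convergence in law in Theorem \ref{thm:main} fails. For $\alpha=0$ the coefficient is $\chi(t)z_+$, and $u_0$ may have any prescribed number of derivatives. We leave two questions open: whether (B$_\alpha$) can be weakened for the heat equation, and whether uniqueness in law can fail for a Lipschitz $\sigma$ that does not depend on time.

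Let us compare with earlier work. Continuity in law for nonlinear $\sigma$ was obtained by Bezdek \cite{Bezdek} for the heat equation and by Tao \cite{Tao} for the wave equation. Both need a non-negative covariance, which here means $H\ge\frac12$. For rough noise, the results we know of concern additive noise \cite{GJQ1,JOQ} or the Anderson models \cite{GJQ,BL,Liang}. The last two references allow noise that is colored in time, which we do not consider.

For $H<\frac12$, part (i) of Theorem \ref{thm:main} also goes beyond the known results. Affine coefficients were treated in \cite{BJQ15}. Hu, Huang, L\^e, Nualart and Tindel \cite{HHLNT} (heat equation) and Liu, Hu and Wang \cite{LHW} (wave equation) proved uniqueness when $\sigma'$ is Lipschitz, $\sigma(0)=0$ and the initial data satisfy an integrability condition. Hu and Wang \cite{HW} removed the last two conditions for the heat equation. However, their uniqueness theorem requires the Lipschitz constant of $\sigma'$ to decay in the space variable, which forces $\sigma$ to be affine if it does not depend on $x$. These are still the settings of the recent papers \cite{LW,QTWX}. For Lipschitz $\sigma$, weak solutions are constructed in \cite{HW,LHW}. Theorem \ref{thm:sharp}(ii) shows that a Lipschitz condition and $\sigma(t,0)=0$, as assumed for this purpose in \cite{LHW}, do not determine their law. In the white noise case, by contrast, non-uniqueness requires non-Lipschitz coefficients, as in \cite{MMP}.

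We now describe the proofs. We first obtain moment bounds that are uniform in $H$, and hence tightness. To identify the limit, we do not use chaos expansions, but estimate the difference of two solutions directly. There are three main points.
\begin{itemize}\itemsep0cm
\item[(a)] As in \cite{HHLNT}, we localize on the size of the increments of the solutions. These are unbounded in space, but grow more slowly than any power of $|x|$. We absorb this growth with an exponential weight that depends on time, a device taken from Hairer and Labb\'e \cite{HL}.
\item[(b)] In the critical case the estimate loses a logarithm to the power $1+\alpha<2$. An equation of second order in time can afford this loss, by an argument of Osgood--Yudovich type.
\item[(c)] Suppose that $u$ oscillates with amplitude $A$ and wavelength $\ell=A^{1/H}$. A shift of $u$ by $A$ may change $\sigma(u)$ by $A^{1+\alpha}\ell^{H-1/2}$ in the norm associated with the noise. This is much larger than $A$ exactly when $1+\alpha<\frac1{2H}$. We repeat this amplification on short time intervals that accumulate at $0$. Cascades of this general kind go back to Tsirelson \cite{Tsirelson}, and oscillating coefficients were used by Davie \cite{Davie} to disprove uniqueness for rough differential equations.
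\end{itemize}

Section \ref{sec:prel} contains the estimates for stochastic integrals, and Section \ref{sec:tight} the uniform bounds. Theorem \ref{thm:main} is proved in Section \ref{sec:limit} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. The Appendix gathers kernel estimates and two classical results.

\section{Preliminaries}\label{sec:prel}

\subsection{Stochastic integrals}

Fix $\kappa\in(0,\frac12)$. For $s\in[0,\frac14)$ and an even measurable function $m:\R\to\R$, set
\[
[m]_s=\sup_{\xi\ne0}\frac{|m(\xi)|}{|\xi|^{-\kappa}+|\xi|^s},\qquad \mathcal T_m\psi=\F^{-1}(m\,\F\psi),
\]
where $\F$ is the Fourier transform. Let $\nu_s(dh)=1_{\{|h|\le1\}}|h|^{-1-2s}dh$ for $s>0$, and $\nu_0=0$. If $s>0$ and $|\xi|\ge1$, then $\int|e^{ih\xi}-1|^2\nu_s(dh)\ge c|\xi|^{2s}$. For $|\xi|\le1$ we use $|\F\psi|\le\|\psi\|_{L^1}$. By Plancherel's identity,
\begin{equation}\label{plan}
\|\mathcal T_m\psi\|_{L^2}^2\le C[m]_s^2\Big(\|\psi\|_{L^1}^2+\|\psi\|_{L^2}^2+\int\|\Delta_h\psi\|_{L^2}^2\,\nu_s(dh)\Big).
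\end{equation}
For predictable $\psi$, we define $\iint\psi\,dW^m$ as the It\^o integral $\iint\mathcal T_m\psi\,dW$. For $m=m_H$ this is the usual integral with respect to $W^H$. If $H<\frac12$, we also have \cite[Prop. 2.8]{BJQ15}
\begin{equation}\label{gagl}
\|\mathcal T_{m_H}\psi\|_{L^2}^2=\frac{H(1-2H)}2\int_{\R^2}|\psi(y)-\psi(z)|^2|y-z|^{2H-2}dy\,dz .
\end{equation}
We will often use that the It\^o integral is \emph{local}: two integrals agree almost surely on any event on which their integrands agree.

Let $p\ge2$ and $a\in[0,T+2]$. For a random field $f$ on $\R$, set
\[
\M_a(f)=\sup_ye^{-2a|y|}\|f(y)\|_p^2,\qquad
\D_{s,a}(f)=\sup_ye^{-2a|y|}\int\|\Delta_hf(y)\|_p^2\,\nu_s(dh),
\]
and $|f|_{p,s,a}^2=\M_a(f)+\D_{s,a}(f)$. We omit $a$ when $a=0$. For a deterministic function $k$, with $e_a(y)=e^{a|y|}$, set
\[
\Nk(k)^2=\|e_ak\|_{L^1}^2+\|e_ak\|_{L^2}^2+\int\|e_a\Delta_hk\|_{L^2}^2\,\nu_s(dh).
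\]
We write $f_r=f(r,\cdot)$. All constants below are uniform in $a$.

\begin{lemma}\label{lem:basic}
For deterministic $k$ and predictable $f,g$,
\begin{align*}
e^{-2a|x|}\Big\|\iint k_r(y-x)f_r(y)W^m(dr,dy)\Big\|_p^2&\le C[m]_s^2\int\Big(\Nk(k_r)^2\M_a(f_r)+\|e_ak_r\|_{L^2}^2\D_{s,a}(f_r)\Big)dr,\\
e^{-2a|x|}\Big\|\iint k_r(y-x)g_r(y)\,dy\,dr\Big\|_p^2&\le C\int\Nk(k_r)^2\M_a(g_r)\,dr .
\end{align*}
\end{lemma}

\begin{proof}
For the first bound, apply the Burkholder--Davis--Gundy inequality, \eqref{plan} and Minkowski's inequality. Then use $\Delta_h(kf)(y)=\Delta_hk(y)f(y+h)+k(y)\Delta_hf(y)$ and $e_a(y)\le e_a(x)e_a(y-x)$. The second bound follows from the Minkowski and Cauchy--Schwarz inequalities.
\end{proof}

\subsection{Stochastic convolutions}

Set
\[
\G_m(f,g)(t,x)=\int_0^t\!\!\int_\R G_{t-r}(x-y)\big[f_r(y)W^m(dr,dy)+g_r(y)\,dy\,dr\big].
\]
For a random field $\Phi$ on $[0,T]\times\R$, let
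\[
\tn{\Phi}_{p,\theta,a}=\sup e^{-a|x|}\Big(\|\Phi(t,x)\|_p+\frac{\|\Phi(t',x')-\Phi(t,x)\|_p}{|t'-t|^{\theta/2}+|x'-x|^\theta}\Big),
\]
where the supremum is over $(t,x)\ne(t',x')$ with $|x-x'|\le1$.

\begin{lemma}\label{lem:conv}
Let $s<\theta<\frac12-s$, $\Phi=\G_m(f,g)$ and $Q(r)=[m]_s^2|f_r|^2_{p,s,a}+\M_a(g_r)$. Then
\[
|\Phi_t|_{p,s,a}^2\le C\int_0^t(t-r)^{-\frac12-s-\theta}Q(r)\,dr,\qquad \tn{\Phi}_{p,\theta,a}^2\le C\sup_{r\le T}Q(r).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:basic} and \ref{lem:kernel}, for $0<|h|\le1$,
\[
e^{-2a|x|}\big(\|\Phi(t,x)\|_p^2+|h|^{-2\theta}\|\Delta_h\Phi(t,x)\|_p^2\big)\le C\int_0^t(t-r)^{-\frac12-s-\theta}Q(r)\,dr .
\]
This gives the first bound, because $\int|h|^{2\theta}\nu_s(dh)<\infty$. The same lemmas give
\[
e^{-2a|x|}\|\Phi(t+h,x)-\Phi(t,x)\|_p^2\le C\Big(h^\theta\int_0^tr^{-\frac12-s-\theta}dr+\int_0^hr^{-\frac12-s}dr\Big)\sup Q\le Ch^\theta\sup Q .\qedhere
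\]
\end{proof}

We always take continuous versions, which exist by Theorem \ref{thm:kolm}. By \emph{Gr\"onwall's lemma} we mean the following fact. If $V\ge0$ is bounded and $V(t)\le c+C\int_0^t(t-r)^{-\beta}V(r)dr$ with $\beta<1$, then $V\le C'c$, where $C'$ depends only on $C,\beta,T$. To see this, estimate $\sup_te^{-\lambda t}V(t)$ for large $\lambda$.

A \emph{solution with multiplier $m$} is a continuous adapted field satisfying $u=I+\G_m(\sigma(u),b(u))$ such that, for some $s\in[0,\frac14)$, $[m]_s<\infty$ and $\sup_t|u_t|_{p,s}<\infty$ for all $p$. For $m=m_H$ this agrees with \eqref{mild}--\eqref{class}. Here and below we drop the time variable in $\sigma$ and $b$.

\section{Tightness}\label{sec:tight}

In this section we assume only (A). Let $s_0=(\frac12-H_0)_+$ and $m_0=m_{H_0}$. We fix exponents
\begin{equation}\label{expo}
\tfrac14<\theta'<\theta<H_0\wedge\tfrac12,\qquad s_0<s_1<\tfrac12-\theta,\qquad (H_0-\tfrac12)_+<\kappa<\tfrac12,
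\end{equation}
and a compact interval $K\subset(\frac12-s_1,\frac12+\kappa)$ with $H_0$ in its interior. For $H\in K$ we have $|\partial_Hm_H(\xi)|\le C|\xi|^{\frac12-H}(1+|\log|\xi||)$, so
\begin{equation}\label{mlip}
[m_H-m_0]_{s_1}\le C|H-H_0| .
\end{equation}
The truncated multipliers $m_H^n=m_H1_{[-n,n]}$ satisfy $[m^n_H]_0<\infty$ and $[m_H^n-m_H]_{s_1}\to0$. With $\jb x=1+|x|$ and $\delta>0$, define
\[
Z_t(u)=\sup_{r\le t,\ x\in\R}\jb x^{-\delta}\Big(|u(r,x)|+\sup_{0<|h|\le1}|h|^{-\theta'}|\Delta_hu(r,x)|\Big).
\]

\begin{proposition}\label{prop:unif}
Let $u$ be a solution with multiplier $m$, where $[m]_{s_1}<\infty$. For all $p\ge2$ and $\delta>0$,
\[
\tn u_{p,\theta}+\|Z_T(u)\|_p\le C .
\]
The constant depends on $m$ and on the data only through an upper bound for $[m]_{s_1}$ and the constants in {\rm(A)}. In particular, the laws of all solutions with $H\in K$ form a tight family in $\C([0,T]\times\R)$.
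\end{proposition}

\begin{proof}
Hypothesis (A) gives $\tn I_{p,\theta}\le C$ and $|\sigma(u_r)|_{p,s}+|b(u_r)|_{p,s}\le C(1+|u_r|_{p,s})$. If the exponent $s$ in the definition of solution is smaller than $s_1$, Lemma \ref{lem:conv} with that exponent shows that $\tn u_{p,\theta}<\infty$. Since $\theta>s_1$, in all cases $|u_t|_{p,s_1}$ is bounded in $t$. Lemma \ref{lem:conv} now yields
\[
|u_t|^2_{p,s_1}\le C+C\int_0^t(t-r)^{-\frac12-s_1-\theta}|u_r|^2_{p,s_1}dr .
\]
Gr\"onwall's lemma and the second part of Lemma \ref{lem:conv} give $\tn u_{p,\theta}\le C$. Tightness follows from Theorem \ref{thm:kolm}. The same theorem gives $\EE[Z_T(u)^p]\le C\sum_{j\in\mathbb Z}\jb j^{-p\delta}<\infty$ for large $p$.
\end{proof}

\begin{lemma}\label{lem:limit}
\begin{itemize}
\item[(i)] If $[m]_0<\infty$, the Picard iterations converge to a solution with multiplier $m$.
\item[(ii)] Let $u^n$ be solutions with multipliers $m^n$ and data $u_0^n,v_0^n,\sigma^n,b$ satisfying {\rm(A)} uniformly in $n$. Suppose that $[m]_{s_1}<\infty$, $[m^n-m]_{s_1}\to0$, $u_0^n\to u_0$ and $v_0^n\to v_0$ uniformly, and $\sigma^n\to\sigma$ pointwise on $(0,T]\times\R$. Then a subsequence of $(u^n,W)$ converges in law to a solution of the limiting equation together with its white noise. The same holds for pairs of solutions driven by a common noise. If all $u^n$ have the same noise and converge in probability in $\C([0,T]\times\R)$, their limit is a solution with that noise.
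\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:conv} with $s=0$: the Picard map is a contraction for the norm $\sup_te^{-\lambda t}|u_t|_{p,0}$ when $\lambda$ is large.

For (ii), view $W$ as a sequence of independent Brownian motions. By Proposition \ref{prop:unif} and Skorohod's representation theorem, we may assume that $(u^n,W^n)\to(u,W)$ almost surely. The increments of $W$ after time $t$ are independent of $(u,W)$ up to time $t$, since this property passes to the limit. By Fatou's lemma, $\tn u_{p,\theta}<\infty$.

The fields $f^n=\sigma^n(u^n)-\sigma(u)$ satisfy $\|f^n_r(y)\|_2\to0$ for $r>0$, $\|f_r^n(y)\|_2\le C$ and $\|\Delta_hf_r^n(y)\|_2\le C|h|^\theta$. By \eqref{plan} and dominated convergence, for fixed $(t,x)$,
\[
\mathcal T_{m^n}\big(G_{t-r}(x-\cdot)\sigma^n(u^n_r)\big)\longrightarrow\mathcal T_m\big(G_{t-r}(x-\cdot)\sigma(u_r)\big)\quad\text{in }L^2(\Omega\times[0,t]\times\R).
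\]
Project these integrands on finitely many basis vectors of $L^2(\R)$, and replace them on each interval of a fine time grid by their average over the preceding interval. The resulting errors are small in $L^2$, uniformly in $n$, and the stochastic integrals become finite sums that converge in probability. Hence the stochastic integrals converge in probability. The other terms of the equation clearly converge. The last two assertions are proved in the same way.
\end{proof}

Applying the lemma to $m_H^n$ shows that solutions exist for every $H\in K$.

\section{Identification of the limit}\label{sec:limit}

We now work under the hypotheses of Theorem \ref{thm:main}, and let $\gamma$ be as in its part (iii). If $H_0<\frac12$, the condition $1+\alpha\ge\frac1{2H_0}$ reads $\alpha H_0\ge s_0$. When this inequality is strict, we choose the exponents \eqref{expo} so that $\alpha\theta'>s_0$. In the critical case we have $\alpha<1$. For $H_0<\frac12$, we take $\delta$ so small that $\delta'=2(q+1)\delta$ satisfies
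\begin{equation}\label{delta}
\tfrac12+s_0+\theta+\delta'<1,\qquad\text{and, in the critical case,}\quad 1+\alpha<2-\delta' .
\end{equation}
For $H_0\ge\frac12$, any $\delta>0$ will do. Existence, uniqueness and continuity in $H$ all follow from the next estimate.

\begin{proposition}\label{prop:stab}
Let $u,u'$ be solutions with the same data and the same white noise, and with multipliers $m,m'$ such that $|m'|\le m_0$ and $[m-m_0]_{s_1}+[m'-m_0]_{s_1}\le\eps$, where $\eps\in(0,1]$. For all $N\ge1$, $p\ge2$ and compact $D$,
\[
\Big\|1_{\{Z_T(u)+Z_T(u')\le N\}}\sup_D|u-u'|\Big\|_p\le C_N\,\eps^\gamma ,
\]
with $C_N$ independent of $u,u',m,m',\eps$. If $H_0\ge\frac12$ or $\sigma$ is affine, then $\|\sup_D|u-u'|\|_p\le C\eps$.
\end{proposition}

\begin{proof}
We may assume that $p$ is large. The proof has three steps.

\smallskip
\noindent{\it Step 1: Decomposition.} Let $w=u-u'$, $f=\sigma(u)-\sigma(u')$ and $g=b(u)-b(u')$. Then
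\[
w=\G_{m_0}(f,g)+R,\qquad R=\G_{m-m_0}(\sigma(u),0)-\G_{m'-m_0}(\sigma(u'),0).
\]
Proposition \ref{prop:unif} and Lemma \ref{lem:conv} with $s=s_1$ give $\tn R_{p,\theta}\le C\eps$. For the other term we use $s=s_0$, which is allowed because $[m_0]_{s_0}<\infty$. If $s_0=0$ or $\sigma$ is affine, then $|f_r|_{p,s_0}\le C|w_r|_{p,s_0}$. In that case Lemma \ref{lem:conv} and Gr\"onwall's lemma give $\tn w_{p,\theta}\le C\eps$, and Theorem \ref{thm:kolm} proves the last assertion.

From now on $s_0>0$, and constants may depend on $N$. Let $\eta_t=1_{\{Z_t(u)+Z_t(u')\le N\}}$. The processes $Z_t$ are adapted, non-decreasing and left-continuous, so $\eta$ is predictable and non-increasing. By locality,
\begin{equation}\label{loc}
\eta_tw(t,x)=\eta_t\big[\G_{m_0}(\eta f,\eta g)(t,x)+R(t,x)\big].
\end{equation}
Define the bounded functions
\[
V(t)=\M_{1+t}(\eta_tw_t),\qquad U(t)=\D_{s_0,1+t}(\eta_tw_t).
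\]
For $1+r<a\le T+2$ we have
\begin{equation}\label{weight}
\M_a(\eta_rf_r)+\M_a(\eta_rg_r)\le CV(r),\qquad \jb y^{\delta'}e^{-2a|y|}\le C(a-1-r)^{-\delta'}e^{-2(1+r)|y|}.
\end{equation}
Dropping the time variable, we can write
\begin{align*}
\Delta_hf(y)={}&\sigma\big(u'(y+h)+w(y+h)\big)-\sigma\big(u'(y+h)+w(y)\big)\\
&+w(y)\int_0^1\big[\sigma'\big(u'(y+h)+\lambda w(y)\big)-\sigma'\big(u'(y)+\lambda w(y)\big)\big]d\lambda .
\end{align*}
Hence, on $\{\eta_r=1\}$ and for $|h|\le1$,
\begin{equation}\label{four}
|\Delta_hf_r(y)|\le C|\Delta_hw_r(y)|+C\jb y^{q\delta}|\Delta_hu'_r(y)|^\alpha|w_r(y)| .
\end{equation}

\smallskip
\noindent{\it Step 2: The case $\alpha H_0>s_0$.} On $\{\eta_r=1\}$ we have $|\Delta_hu'_r(y)|\le N\jb y^\delta|h|^{\theta'}$. Moreover, $\int|h|^{2\alpha\theta'}\nu_{s_0}(dh)<\infty$. By \eqref{weight} and \eqref{four},
\begin{equation}\label{Dsub}
\D_{s_0,a}(\eta_rf_r)\le CU(r)+C(a-1-r)^{-\delta'}V(r).
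\end{equation}
We apply Lemma \ref{lem:conv} to \eqref{loc} with $a=1+t$ and obtain
\[
(V+U)(t)\le C\eps^2+C\int_0^t(t-r)^{-\frac12-s_0-\theta-\delta'}(V+U)(r)\,dr .
\]
By \eqref{delta} and Gr\"onwall's lemma, $V+U\le C\eps^2$. Taking now $a=T+2$ in \eqref{weight} and \eqref{Dsub}, Lemma \ref{lem:conv} gives $\tn{\G_{m_0}(\eta f,\eta g)}_{p,\theta,T+2}\le C\eps$. We conclude by \eqref{loc} and Theorem \ref{thm:kolm}.

\smallskip
\noindent{\it Step 3: The wave equation with $\alpha H_0=s_0$.} Let $L=\log(e/\eps)$, and fix $r,y$ and $|h|\le1$. On $\{\eta_r=1\}$,
\[
\Delta_hu'_r(y)=\Delta_hI_r(y)+\Delta_h\G_{m'}(\eta\sigma(u'),\eta b(u'))(r,y).
\]
The initial and drift terms are bounded by $C\jb y^\delta|h|^{H_0}$. Within distance $T+3$ of $y$, the $\theta'$-H\"older norm in space of $\eta\sigma(u')$ is at most $C\jb y^\delta$. By \eqref{plan}, \eqref{kwave} and $|m'|\le m_0$, the quadratic variation of the stochastic integral is therefore at most $C\jb y^{2\delta}|h|^{2H_0}$, almost surely. The exponential martingale inequality shows that, for $C$ large enough,
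\[
\P\big(\eta_r|\Delta_hu_r'(y)|>C\sqrt L\,\jb y^\delta|h|^{H_0}\big)\le2\eps^p .
\]
Outside this event we use \eqref{four}. On it, we use the bound $\eta_r|\Delta_hf_r(y)|\le C\jb y^\delta|h|^{\theta'}$, which always holds. Thus
\[
\|\eta_r\Delta_hf_r(y)\|_p^2\le C\|\eta_r\Delta_hw_r(y)\|_p^2+C\jb y^{\delta'}\big(L^\alpha|h|^{2s_0}\|\eta_rw_r(y)\|_p^2+\eps^2|h|^{2\theta'}\big).
\]
We integrate this against $\nu_{s_0}$ over $|h|\ge\eps^{1/(\theta'-s_0)}$, where the integral of $|h|^{2s_0}$ is at most $CL$. For smaller $h$ we use the bound $C\jb y^\delta|h|^{\theta'}$ again, and these values contribute at most $C\jb y^{2\delta}\eps^2$. So \eqref{Dsub} is replaced by
\begin{equation}\label{Dcrit}
\D_{s_0,a}(\eta_rf_r)\le CU(r)+CL^{1+\alpha}(a-1-r)^{-\delta'}V(r)+C\eps^2 .
\end{equation}
Now we apply Lemma \ref{lem:basic} to \eqref{loc}, with $a=1+t$. By \eqref{kwave}, and since $\int|h|^{1-2s_0}\nu_{s_0}(dh)<\infty$,
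\begin{align*}
V(t)&\le C\eps^2+C\int_0^t\big[V(r)+(t-r)U(r)+L^{1+\alpha}(t-r)^{1-\delta'}V(r)\big]dr,\\
U(t)&\le C\eps^2+C\int_0^t\big[V(r)+U(r)+L^{1+\alpha}(t-r)^{-\delta'}V(r)\big]dr .
\end{align*}
For $\lambda\ge1$, let $S=\sup_te^{-\lambda t}V(t)+\lambda^{-1}\sup_te^{-\lambda t}U(t)$. The two inequalities imply
\[
S\le C\eps^2+C\big(\lambda^{-1}+L^{1+\alpha}\lambda^{\delta'-2}\big)S .
\]
Taking $\lambda=C'L^{(1+\alpha)/(2-\delta')}$ with $C'$ large, we get $V+U\le C\lambda e^{\lambda T}\eps^2$. By \eqref{delta}, $\lambda=o(L)$ as $\eps\to0$. Hence $L^{1+\alpha}(V+U)\le C\eps^{2\gamma}$ for any $\gamma<1$. We conclude as in Step 2, using \eqref{Dcrit} with $a=T+2$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}.} By Propositions \ref{prop:unif} and \ref{prop:stab}, any $u,u'$ as above satisfy
\begin{equation}\label{prob}
\P\Big(\sup_D|u-u'|>\lambda\Big)\le\frac CN+\frac{C_N\,\eps^\gamma}\lambda,\qquad N\ge1,\ \lambda>0 .
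\end{equation}
Taking $m=m'=m_0$, and letting $\eps\to0$ and then $N\to\infty$, gives pathwise uniqueness. By \eqref{prob}, the Picard solutions with multipliers $m^n_{H_0}$ form a Cauchy sequence in probability. Their limit is a function of $W$, and it is a solution by Lemma \ref{lem:limit}. Existence for $H\in K$ was proved in Section \ref{sec:tight}. This gives (i).

Next, take $m=m_H$, $m'=m_0$ and $\eps=C|H-H_0|$ as in \eqref{mlip}, shrinking $K$ so that $\eps\le1$. Then \eqref{prob} and the last assertion of Proposition \ref{prop:stab} give (iii). In particular, $\sup_D|u^H-u^{H_0}|\to0$ in probability. All its moments are bounded by Proposition \ref{prop:unif}, so (ii) follows. \qed

\begin{remark}\label{rmk:rate}
If $\sigma=1$, $b=0$ and $t>0$, then $u^H(t,x)-u^{H_0}(t,x)$ is a centered Gaussian variable with variance $\frac1{2\pi}\int_0^t\int_\R|\F G_r|^2|m_H-m_0|^2d\xi\,dr$. This is equivalent to $c\,(H-H_0)^2$ with $c>0$. Hence Theorem \ref{thm:main}(iii) fails for every $\gamma>1$.
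\end{remark}

\section{Non-uniqueness below the threshold}\label{sec:sharp}

This section contains the proof of Theorem \ref{thm:sharp}. We consider the wave equation with $H_0=H<\frac12$, and write $s=\frac12-H$ and $\G f=\G_{m_H}(f,0)$. By Lemma \ref{lem:basic} and \eqref{kwave}, for $|h|\le1$,
\begin{equation}\label{wv}
\|\G f(t,x)\|_p^2\le C\int_0^t(t-r)^{\frac12}|f_r|_{p,s}^2dr,\qquad \|\Delta_h\G f(t,x)\|_p^2\le C|h|^{2H}\int_0^t|f_r|^2_{p,s}dr .
\end{equation}

\subsection{The scales}

Let $\rho\ge H$ with $\alpha\rho<s$. In particular, $\alpha<1$. Set $\mu=3/(1-\alpha)$ and fix $M$ with $M(1-s/H)\ge16(\mu+1)$. Define
\begin{gather*}
t_k=2^{-k^2},\qquad\tau_k=t_k^M,\qquad J_k=[t_k,t_k+\tau_k],\qquad A_k=\prod_{j=1}^k\tau_j^{1/8},\qquad \ell_k=A_k^{1/\rho},\\
S_k=\frac{A_{k-1}}{t_k\sqrt{\tau_k}}=A_kt_k^{-1}\tau_k^{-5/8},\qquad \eps_k=S_kA_k^{-1-\alpha}\ell_k^{s}=A_k^{s/\rho-\alpha}t_k^{-1}\tau_k^{-5/8}.
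\end{gather*}
During $J_k$, a perturbation of size $A_k$ will produce a noise of intensity $S_k$, and this noise will produce a perturbation of size at least $A_{k-1}$.

Since $\log(1/A_k)$ is of order $k^3$ and $s/\rho>\alpha$,
\begin{equation}\label{negl}
A_{k-1},\ \ell_k,\ S_k\ \text{and}\ \eps_k\ \text{are }O(t_k^j)\text{ for every }j .
\end{equation}
Also $S_{k+1}/S_k\to0$. We only use indices $k\ge k_0$. The constants $c,C$ do not depend on $k$, on $k_0$, or on the index $n$ introduced below. We take $k_0$ large enough for each of the finitely many inequalities that we need for large $k$.

Fix $\varphi\in\C_0^\infty((0,1))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\frac14,\frac34]$. Let
\[
\Lambda_k(x)=\sum_i\varphi(x/\ell_k-i),
\]
where the sum is over the integers $i$ with $[i\ell_k,(i+1)\ell_k]\subset[t_k/2,3t_k/2]$. At time $r$, a \emph{period} is an interval of the form $\{y:y+r\in[i\ell_k,(i+1)\ell_k]\}$ with such an $i$. The functions $A_k\Lambda_k$ are bounded in $\C^\rho$. Hence any sum of translates of them with disjoint supports belongs to $\C^\rho$.

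The next lemma will control the error made when the solution is replaced by its free evolution during $J_k$.

\begin{lemma}\label{lem:freeze}
Suppose that, for $r$ in an interval $J$ of length at most $3\tau_k$, all $y$ and all $|h|\le1$,
\[
\|g_r(y)\|_2\le C\eps_kA_k^{1+\alpha}t_k^{-2\mu}\tau_k^{1/8},\qquad \|\Delta_hg_r(y)\|_2\le C\eps_kA_k^{1+\alpha}t_k^{-2\mu}(|h|/\ell_k)^H .
\]
Then $\int_J|g_r|_{2,s}^2dr\le CA_{k-1}^2t_k^2$.
\end{lemma}

\begin{proof}
Splitting the integral at $|h|=\ell_k\tau_k^{1/(8H)}$, we find
\[
\tau_k^{1/4}+\int\min\big(\tau_k^{1/4},(|h|/\ell_k)^{2H}\big)\nu_s(dh)\le C\ell_k^{-2s}\tau_k^{(1-s/H)/4}\le C\ell_k^{-2s}t_k^{4\mu+4}.
\]
Therefore $\int_J|g_r|^2_{2,s}dr\le C\tau_kS_k^2t_k^4=CA_{k-1}^2t_k^2$.
\end{proof}

\subsection{Failure of pathwise uniqueness}

\noindent{\it Proof of Theorem \ref{thm:sharp}(i).} Take $\rho=H$, $v_0=1$ and
\[
u_0=-2\sum_{k>k_0}A_k\Lambda_k,\qquad \sigma=\sum_{k>k_0}\sigma_k,\qquad\sigma_k(z)=\eps_kA_k^{1+\alpha}\varphi\Big(\frac{z-t_k}{\tau_k}\Big)\sin\frac z{A_k}.
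\]
We have $|\sigma_k^{(j)}|\le C\eps_kA_k^{1+\alpha-j}$ for $j\le2$, so $\sigma\in\C^{1+\alpha}$. For $n>k_0$, Lemma \ref{lem:limit} provides two solutions $u,u'$ with the same noise, with coefficient $\sigma^n=\sum_{k_0<k\le n}\sigma_k$, and with initial data $(u_0,1)$ and $(u_0-\pi A_n,1)$. Set
\[
\delta_k=t_k^{1/4},\qquad Q_k=[t_k+\tau_k/3,\,t_k+2\tau_k/3]\times[-t_k/4,\,t_k/4].
\]
We will prove that, for every $n$,
\begin{equation}\label{goal1}
\P\Big(\sup_{Q_{k_0}}|u-u'|\ge\delta_{k_0}A_{k_0}\Big)\ge\frac12 .
\end{equation}
The event is closed, so \eqref{goal1} passes to limits in law. Letting $n\to\infty$ in Lemma \ref{lem:limit} then proves the result.

Every object defined below for $u$ has a primed counterpart for $u'$, and sums over $j$ are restricted to $k_0<j\le n$. By Proposition \ref{prop:unif} and \eqref{wv}, $\|\Delta_hu(t,x)\|_p\le C|h|^H$. Thus $\|\Delta_h\sigma_k(u_t)(y)\|_p\le C\eps_kA_k^{1+\alpha}\min(1,|h|/\ell_k)^H$, and
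\begin{equation}\label{Sk}
|\sigma_k(u_t)|_{p,s}\le CS_k .
\end{equation}

\smallskip
\noindent{\it Step 1: The solution stays close to $t$.} Let $\Gamma_k=\{(t,x):t\ge0,\ t+|x|\le2t_k\}$ and $\Phi_j=\G(1_{\{r>t_j/2\}}\sigma_j(u))$. Let $\Omega_0$ be the event that $|\Phi_j|+|\Phi'_j|\le\sqrt{S_j}$ on $\Gamma_{k_0}$ for all $j$. By \eqref{Sk}, Lemma \ref{lem:conv} and Theorem \ref{thm:kolm}, $\P(\Omega_0^c)\le C\sum_j\sqrt{S_j}\le\frac14$.

Let $\vartheta>0$ be the first time $t$ at which $u(t,x)\ge t+(t\vee t_n)/2$ for some $(t,x)\in\Gamma_{k_0}$. In $\Gamma_{k_0}$ and before $\vartheta$, $\sigma_j(u(t,x))\ne0$ forces $t>t_j/2$. By locality and continuity, $u=I+\sum_j\Phi_j$ in $\Gamma_{k_0}$ up to time $\vartheta$. On $\Omega_0$, the right-hand side is at most $t+\sum_{j:\,t_j<2t}\sqrt{S_j}\le5t/4$. Hence $\vartheta=\infty$ on $\Omega_0$.

On $\Gamma_{k-1}$ we have $|I(t,x)-t|\le CA_{k-1}$ for $k\le n$. By \eqref{negl}, it follows that on $\Omega_0$, for $k_0\le k\le n$,
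\[
|u(t,x)-t|\le\tau_k\qquad\text{if }(t,x)\in\Gamma_{k-1}\cap\Gamma_{k_0}\text{ and }t\le t_{k-1}/2 .
\]
Put $r_k=t_k-\tau_k$ and $J_k^*=[r_k,t_k+2\tau_k]$, and recall that $\sigma_j$ is supported in $J_j$. We deduce that on $\Omega_0$, in $\Gamma_{k-1}$ and for $k_0<k\le n$,
\begin{equation}\label{clock}
\sigma^n(u)=\sum_{j>k}1_{\{t>t_j/2\}}\sigma_j(u)\ \text{ for }t\le r_k,\qquad\sigma^n(u)=1_{J_k^*}(t)\sigma_k(u)\ \text{ for }r_k\le t\le r_{k-1}.
\end{equation}
Moreover, $\sigma^n(u)=0$ in $\Gamma_{k_0}$ after time $r_{k_0}$.

\smallskip
\noindent{\it Step 2: Gaussian approximation.} For $t\ge r_k$, let
\[
\bar w_k=\sum_{j>k}\G\big(1_{(t_j/2,r_k]}\sigma_j(u)\big),\qquad\bar u_k=I+\bar w_k,\qquad d_k=\bar u_k-\bar u_k' .
\]
These fields are $\F_{r_k}$-measurable, and on $\Omega_0$ we have $u-u'=d_{k_0}$ in $Q_{k_0}$. For $k>k_0$, let $\zeta_k=\G(1_{J_k^*}\sigma_k(u))$. By \eqref{clock}, on $\Omega_0$ we have $u=\bar u_k+\zeta_k$ in $\Gamma_{k-1}$ during $J_k^*$, and
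\[
\bar u_{k-1}=\bar u_k+\G\big(1_{J_k^*}\sigma_k(\bar u_k+\zeta_k)\big)\quad\text{in }Q_{k-1}.
\]
During $J_k^*$, \eqref{wv} and \eqref{Sk} give
\[
\|\zeta_k\|_2\le CS_k\tau_k^{3/4}=CA_k\tau_k^{1/8}/t_k,\qquad \|\Delta_h\bar u_k\|_2+\|\Delta_h\zeta_k\|_2\le C|h|^H=CA_k(|h|/\ell_k)^H .
\]
So Lemma \ref{lem:freeze} applies to $\sigma_k(\bar u_k+\zeta_k)-\sigma_k(\bar u_k)$. With $F=\sigma_k(\bar u_k)-\sigma_k(\bar u_k')$, we obtain on $\Omega_0$, at each point of $Q_{k-1}$,
\begin{equation}\label{rec1}
d_{k-1}=d_k+\G(1_{J_k^*}F)+e_k,\qquad\text{where }\|e_k\|_2\le CA_{k-1}t_k .
\end{equation}
Given $\F_{r_k}$, the field $\G(1_{J^*_k}F)$ is Gaussian.

\smallskip
\noindent{\it Step 3: Propagation.} Let $E_k\in\F_{r_k}$ be the event that $|\sin(d_k/(2A_k))|\ge\delta_k$ on at least half of $Q_k$, in Lebesgue measure. Since $d_n=\pi A_n$, we have $\P(E_n)=1$. Let $B_k\in\F_{r_k}$ be the event that, during $J_k^*$, the $\C^{3H/4}([-1,1])$ norms of $\bar w_k$ and $\bar w_k'$ are at most $\sqrt{S_k}$. As in Step 1, $\P(B_k^c)\le C\sqrt{S_k}$.

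Suppose that $B_k$ occurs. Let $(r,y_0)\in Q_k$ satisfy $|\sin(d_k(r,y_0)/(2A_k))|\ge\delta_k$, and let $P$ be the period containing $y_0$. For $y\in P$ we have $u_0(y-r)=0$ and $\frac12u_0(y+r)=-A_k\Lambda_k(y+r)$. On $P$, the fields $\bar u_k$ and $\bar u'_k$ are within $\tau_k/12$ of $r$, so the cut-off in $\sigma_k$ equals $1$. The oscillations of $\bar w_k$ and $\bar w_k'$ on $P$ are at most $\sqrt{S_k}A_k^{3/4}\le t_kA_k$. The formula for a difference of sines gives, for some $\omega$ not depending on $y\in P$,
\[
F(r,y)=2\eps_kA_k^{1+\alpha}\Big[\sin\frac{d_k(r,y_0)}{2A_k}\,\cos\big(\omega-\Lambda_k(y+r)\big)+O(t_k)\Big].
\]
The variance of $\cos(\omega-\varphi)$ on $[0,1]$ is a positive, continuous and periodic function of $\omega$, so it is bounded below. Consequently,
\[
\int_{P^2}|F(r,y)-F(r,z)|^2|y-z|^{-1-2s}dy\,dz\ge c\,\delta_k^2S_k^2|P| .
\]
For $(t,x)\in Q_{k-1}$ we have $G_{t-r}(x-\cdot)=\frac12$ on $P$. We sum over these periods, integrate in $r$ and use \eqref{gagl}. On $E_k\cap B_k$, the conditional variance of $\G(1_{J_k^*}F)(t,x)$ is thus at least
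\[
c\,\delta_k^2S_k^2\tau_kt_k=c\,A_{k-1}^2t_k^{-1/2}\ge A_{k-1}^2 .
\]
A Gaussian variable $X$ with any mean and with variance at least $1$ satisfies $\P(|\sin(X/2)|\le2\delta)\le C\delta$. Together with \eqref{rec1} and Chebyshev's inequality, this gives at each point of $Q_{k-1}$
\[
\P\big(\Omega_0\cap E_k\cap B_k\cap\{|\sin(d_{k-1}/(2A_{k-1}))|<\delta_{k-1}\}\big)\le C\delta_{k-1}+Ct_k^2\delta_{k-1}^{-2}\le C\delta_{k-1}.
\]
Integrating over $Q_{k-1}$ and using Markov's inequality, we get $\P((\Omega_0\cap E_k)\setminus E_{k-1})\le C\delta_{k-1}$. These bounds sum to at most $\frac14$. Hence $\P(\Omega_0\cap E_{k_0})\ge\frac12$, which implies \eqref{goal1}. \qed

\subsection{Failure of uniqueness in law}

Here only positive perturbations are amplified, so each amplification succeeds with probability about $\frac12$. We compensate by running many of them in parallel, along a tree.

\smallskip
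\noindent{\it Proof of Theorem \ref{thm:sharp}(ii).} Let $\mathcal V_{k_0}=\{0\}$. The \emph{children} of $z\in\mathcal V_{k-1}$ are the points $z+10it_k$, $1\le i\le2^k$, and $\mathcal V_k$ is the set of all these children. Then $\#\mathcal V_k\le1/t_k$. For $z\in\mathcal V_k$, let
\[
O_z=[z-4t_k,z+4t_k],\qquad O_z^\circ=[z-t_k/10,z+t_k/10].
\]
If $z'$ is a child of $z$, then $O_{z'}\subset O_z^\circ$. The intervals $O_z$, $z\in\mathcal V_k$, are disjoint. Define
\[
u_0=-2\sum_{k>k_0}\sum_{z\in\mathcal V_k}A_k\Lambda_k(\cdot-z),\qquad\chi(t)=\sum_{k>k_0}\eps_k\varphi\Big(\frac{t-t_k}{\tau_k}\Big).
\]
The term of $u_0$ indexed by $z$ is supported in $O_z\setminus O_z^\circ$. These supports are disjoint, so $u_0\in\C^\rho$. By \eqref{negl}, $\chi\in\C^\infty$. The function $v(t,x)=\frac12(u_0(x+t)+u_0(x-t))$ is non-positive, so $\sigma_0(v)=0$ and $v$ is a deterministic solution.

To build another one, take $n>k_0$ and replace $\chi$ by $\chi^n=\chi1_{[t_n,T]}$ and $v_0=0$ by
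\[
v_0^n=\frac{10A_n}{t_n}\sum_{z\in\mathcal V_n}1_{O_z^\circ}.
\]
Lemma \ref{lem:limit} provides a solution $v+w$ of this equation such that
\begin{equation}\label{supp}
w(t,x)=0\quad\text{whenever}\quad\operatorname{dist}(x,\operatorname{supp}v_0^n)>t .
\end{equation}
Indeed, since $\sigma_0(v)=0$, this property holds for all Picard iterations with truncated multipliers, and it passes to limits. We will show that, for every $n$,
\begin{equation}\label{goal2}
\P\big(w(t_{k_0},0)\ge A_{k_0}\big)\ge\tfrac14 .
\end{equation}
As $v_0^n\to0$ uniformly, Lemma \ref{lem:limit} then yields a solution $v+w$ of the original equation which satisfies \eqref{goal2}. Its law differs from that of $v$.

\smallskip
\noindent{\it Step 1: Consequences of \eqref{supp}.} Write $w=G_t*v_0^n+\G f$, with $f=\chi^n\sigma_0(v+w)$. For $k_0\le k\le n$, $t\in J_k$ and $z\in\mathcal V_k$, set
\[
\bar w_k=G_t*v_0^n+\G(1_{[0,t_k]}f),\qquad X_z=\frac12\int_{O_z}v_0^n\,dy+\frac12\int_0^{t_k}\!\!\int_{O_z}f\,dW^H .
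\]
The function $v_0^n$ is supported in $\bigcup_{z\in\mathcal V_k}O_z^\circ$. By \eqref{supp}, $1_{[0,t_k]}f$ is supported in $[0,2t_{k+1}]\times\bigcup_{z\in\mathcal V_k}O_z^\circ$. If $t\in J_k$ and $|x-z|\le t_k/2$, the backward light cone of $(t,x)$ contains $[0,2t_{k+1}]\times O_z^\circ$, and its base lies in $O_z$. Hence
\begin{equation}\label{const}
\bar w_k(t,x)=X_z\qquad\text{for }t\in J_k,\ |x-z|\le t_k/2 .
\end{equation}
In particular, $w(t_{k_0},0)=X_0$.

Let $v^{(k)}\le0$ be defined as $v$, keeping in $u_0$ only the levels $j\ge k$. If $t\in J_k$ and $w(t,x)\ne0$, then $x\pm t\in O_z$ for some $z\in\mathcal V_k$, so $v(t,x)=v^{(k)}(t,x)$. Therefore $f=\chi\sigma_0(v^{(k)}+w)$ on $J_k\times\R$. Since $A_j\ell_j^{-H}$ is non-increasing in $j$, we have
\begin{equation}\label{vk}
|\Delta_hv^{(k)}|\le CA_k\min(1,|h|/\ell_k)^H .
\end{equation}

\smallskip
\noindent{\it Step 2: Upper bounds.} Define the finite quantities
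\[
D_k=\Big(\int_{J_k}|f_r|_{4,s}^2dr\Big)^{1/2},\qquad V_k=\frac{10A_n}{t_n}+\sum_{k<j\le n}D_j,
\]
and let $\zeta_k=w-\bar w_k$. By \eqref{wv}, during $J_k$,
\begin{equation}\label{wb}
\|\bar w_k\|_4+|h|^{-H}\|\Delta_h\bar w_k\|_4\le CV_k,\qquad\|\zeta_k\|_4\le C\tau_k^{1/4}D_k,\qquad\|\Delta_h\zeta_k\|_4\le CD_k|h|^H .
\end{equation}
We claim that, for $k_0<k\le n$,
\begin{equation}\label{VD}
V_k\le A_kt_k^{-\mu},\qquad D_k\le CA_{k-1}t_k^{2-\mu}.
\end{equation}
The first bound is clear for $k=n$. Assume that it holds for some $k$. The slope of $\sigma_0$ on $(-\infty,a]$ is at most $2\min(1,|a|^\alpha)$, and $v^{(k)}\le0$. So, during $J_k$,
\[
|f|\le2\eps_k|w|,\qquad|\Delta_hf|\le2\eps_k\big(|\Delta_hw|+|w|^\alpha|\Delta_hv^{(k)}|\big).
\]
By \eqref{vk} and \eqref{wb},
\[
D_k\le C\sqrt{\tau_k}\,\Big[\eps_k(V_k+D_k)+S_k\Big(\frac{V_k+\tau_k^{1/4}D_k}{A_k}\Big)^\alpha\Big].
\]
In view of \eqref{negl}, the ratio $\lambda=D_k/A_{k-1}$ satisfies $\lambda\le Ct_k^{-1}(t_k^{-\mu}+\lambda)^\alpha$. Young's inequality gives
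\[
\lambda\le Ct_k^{-1-\alpha\mu}+Ct_k^{-1/(1-\alpha)}\le Ct_k^{2-\mu},
\]
which is the second bound. Finally, $V_{k-1}/A_{k-1}\le\tau_k^{1/8}t_k^{-\mu}+\lambda\le Ct_k^{2-\mu}\le t_{k-1}^{-\mu}$. This proves \eqref{VD} by downward induction.

\smallskip
\noindent{\it Step 3: Gaussian approximation.} For $k_0<k\le n$ and $z\in\mathcal V_{k-1}$, let
\[
Y_z=\frac12\int_{J_k}\int_{O_z}\chi\,\sigma_0(v^{(k)}+\bar w_k)\,dW^H .
\]
By \eqref{vk}--\eqref{VD} and $\ell_k^H\le\tau_k^{1/8}$, during $J_k$ we have
\begin{gather*}
\|w\|_4+\|\bar w_k\|_4\le CA_kt_k^{-\mu},\qquad\|\zeta_k\|_4\le CA_kt_k^{-\mu}\tau_k^{1/8},\\
\|\Delta_hw\|_4+\|\Delta_h\bar w_k\|_4+|\Delta_hv^{(k)}|\le CA_kt_k^{-\mu}(|h|/\ell_k)^H .
\end{gather*}
The bound on the slope of $\sigma_0$ and H\"older's inequality show that $g=f-\chi\sigma_0(v^{(k)}+\bar w_k)$ satisfies the hypotheses of Lemma \ref{lem:freeze} on $J_k$. The part of $X_z$ which comes from $v_0^n$ and from times before $t_k$ has $L^2$ norm at most $CV_k\le CA_{k-1}t_k$. Also, $\chi$ vanishes between $J_k$ and $t_{k-1}$. By Lemma \ref{lem:basic},
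\begin{equation}\label{XY}
\|X_z-Y_z\|_2\le CA_{k-1}t_k .
\end{equation}

Given $\F_{t_k}$, the vector $(Y_z)_{z\in\mathcal V_{k-1}}$ is centered Gaussian. Its off-diagonal covariances are non-positive. This follows by polarizing \eqref{gagl}, because the integrands are non-negative and have disjoint supports.

Call $z'\in\mathcal V_k$ \emph{open} if $X_{z'}\ge A_k$. Suppose that $z$ has an open child $z'$. For $r\in J_k$ and $|y|\le t_k/4$, \eqref{const} gives
\[
(v^{(k)}+\bar w_k)(r,z'+y)=X_{z'}-A_k\Lambda_k(y+r).
\]
This range of $y$ contains at least $c\,t_k/\ell_k$ periods. Each of them contains two intervals of length $c\,\ell_k$ on which $\Lambda_k(y+r)$ equals $0$ and $1$, respectively. By convexity,
\[
\sigma_0(X_{z'})-\sigma_0(X_{z'}-A_k)\ge\sigma_0(A_k)=A_k^{1+\alpha}.
\]
Hence, by \eqref{gagl},
\[
\operatorname{Var}(Y_z\,|\,\F_{t_k})\ge c\,\eps_k^2\tau_k\,\frac{t_k}{\ell_k}\,\ell_k^{1-2s}A_k^{2+2\alpha}=c\,S_k^2\tau_kt_k=c\,\frac{A_{k-1}^2}{t_k}.
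\]
It follows that
\begin{equation}\label{coin}
\P(Y_z<2A_{k-1}\,|\,\F_{t_k})\le\tfrac23\qquad\text{whenever $z$ has an open child.}
\end{equation}

\smallskip
\noindent{\it Step 4: Propagation.} Let $E_k\in\F_{t_k}$ be the event that every point of $\mathcal V_{k-1}$ has an open child. Since $X_z=A_n$ for $z\in\mathcal V_n$, we have $\P(E_n)=1$.

Let $k_0+2\le k\le n$. By \eqref{coin} and Theorem \ref{thm:slep}, on $E_k$, the conditional probability that a given point of $\mathcal V_{k-2}$ has no child $z$ with $Y_z\ge2A_{k-1}$ is at most $(2/3)^{2^{k-1}}$. By \eqref{XY}, the probability that $|X_z-Y_z|>A_{k-1}$ for some $z\in\mathcal V_{k-1}$ is at most $Ct_k$. Therefore
\[
\P(E_k\setminus E_{k-1})\le t_k^{-1}(2/3)^{2^{k-1}}+Ct_k .
\]
Summing over $k$ gives $\P(E_{k_0+1})\ge\frac9{10}$. A last application of \eqref{coin} and \eqref{XY} yields $\P(X_0\ge A_{k_0})\ge\frac3{10}-Ct_{k_0+1}^2\ge\frac14$. This is \eqref{goal2}. \qed

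\appendix

\section{Auxiliary results}

We first prove the kernel estimates used above. Unweighted versions can be found in \cite{BJQ15}.

\begin{lemma}\label{lem:kernel}
Let $s\in[0,\frac14)$, $\theta\in(0,\frac12-s)$, $a\in[0,T+2]$, $t,\tau\in(0,T]$ and $|h|\le1$. For both equations,
\[
\Nk(G_t)^2\le Ct^{-\frac12-s},\quad\Nk(\Delta_hG_t)^2\le C|h|^{2\theta}t^{-\frac12-s-\theta},\quad\Nk(G_{t+\tau}-G_t)^2\le C\tau^\theta t^{-\frac12-s-\theta}.
\]
For the wave equation, moreover,
\begin{equation}\label{kwave}
\|e_aG_t\|_{L^2}^2\le Ct,\qquad\Nk(G_t)^2\le Ct^{1-2s},\qquad\Nk(\Delta_hG_t)^2\le C|h|^{1-2s}.
\end{equation}
\end{lemma}

\begin{proof}
For an interval $J$ contained in a fixed bounded set, $\|\Delta_h1_J\|_{L^2}^2=2\min(|h|,|J|)$, and so $\Nk(1_J)^2\le C|J|^{1-2s}$. In the wave case, each of the three kernels is a combination of at most two such indicators, of lengths at most $2t$, $|h|$ and $\tau$, respectively. This gives all the claims for that equation.

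In the heat case, we use $\|e_ak\|_{L^1}\le C\|e_{a+1}k\|_{L^2}$ and $\|e_a\Delta_hk\|_{L^2}\le C\min(\|e_ak\|_{L^2},|h|\,\|e_ak'\|_{L^2})$. Splitting the $\nu_s$-integral at $|h|=\sqrt t$, we get
\[
\Nk(k)^2\le Ct^{-s}\big(\|e_{a+1}k\|_{L^2}^2+t\,\|e_{a+1}k'\|_{L^2}^2\big).
\]
By scaling, $\|e_{a+1}\partial_x^jG_t\|_{L^2}\le Ct^{-\frac14-\frac j2}$ for $t\le2T$. Also $\partial_tG=\frac12\partial_x^2G$. For the three kernels, the bracket is therefore at most $Ct^{-1/2}$ times $1$, $\min(1,h^2/t)$ and $\min(1,\tau/t)^2$, respectively.
\end{proof}

The next statement is Kolmogorov's criterion for the distance $|t-t'|^{1/2}+|x-x'|$ (see \cite[Sec. 1.4]{Kunita}).

\begin{theorem}\label{thm:kolm}
Let $0<\theta'<\theta<1$, and let $p$ be large enough in terms of $\theta$ and $\theta'$. If $\tn\Phi_{p,\theta,a}<\infty$, then $\Phi$ has a continuous version and, for all $j\in\mathbb Z$,
\[
\Big\|\sup_{t\le T,\ |x-j|\le1}\Big(|\Phi(t,x)|+\sup_{0<|h|\le1}|h|^{-\theta'}|\Delta_h\Phi(t,x)|\Big)\Big\|_p\le Ce^{a|j|}\tn\Phi_{p,\theta,a}.
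\]
A family which is bounded for $\tn\cdot_{p,\theta,a}$ is tight in $\C([0,T]\times\R)$.
\end{theorem}

Finally, we state Slepian's inequality \cite{Slepian}, in the case of comparison with independent variables.

\begin{theorem}\label{thm:slep}
If $(Y_1,\dots,Y_d)$ is a centered Gaussian vector with $\EE[Y_iY_j]\le0$ for $i\ne j$, then $\P(\max_iY_i<\lambda)\le\prod_i\P(Y_i<\lambda)$ for all $\lambda\in\R$.
\end{theorem}

\begin{thebibliography}{99}\itemsep0cm

\bibitem{BJQ15} R. M. Balan, M. Jolis and L. Quer-Sardanyons. SPDEs with affine multiplicative fractional noise in space with index $\frac14<H<\frac12$. {\em Electron. J. Probab.} 20 (2015), no. 54.

\bibitem{BJQ17} R. M. Balan, M. Jolis and L. Quer-Sardanyons. Intermittency for the Hyperbolic Anderson Model with rough noise in space. {\em Stochastic Process. Appl.} 127 (2017), 2316--2338.

\bibitem{BL} R. M. Balan and X. Liang. Continuity in law for solutions of SPDEs with space-time homogeneous Gaussian noise. arXiv:2305.10330.

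\bibitem{Bezdek} P. Bezdek. On weak convergence of stochastic heat equation with colored noise. {\em Stochastic Process. Appl.} 126 (2016), 2860--2875.

\bibitem{Davie} A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. {\em Appl. Math. Res. Express} (2007), abm009.

\bibitem{GJQ1} L. M. Giordano, M. Jolis and L. Quer-Sardanyons. SPDEs with fractional noise in space: continuity in law with respect to the Hurst index. {\em Bernoulli} 26 (2020), 352--386.

\bibitem{GJQ} L. M. Giordano, M. Jolis and L. Quer-Sardanyons. SPDEs with linear multiplicative fractional noise: continuity in law with respect to the Hurst index. {\em Stochastic Process. Appl.} 130 (2020), 7396--7430.

\bibitem{HL} M. Hairer and C. Labb\'e. A simple construction of the continuum parabolic Anderson model on $\R^2$. {\em Electron. Commun. Probab.} 20 (2015), no. 43.

\bibitem{HHLNT} Y. Hu, J. Huang, K. L\^e, D. Nualart and S. Tindel. Stochastic heat equation with rough dependence in space. {\em Ann. Probab.} 45 (2017), 4561--4616.

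\bibitem{HW} Y. Hu and X. Wang. Stochastic heat equation with general rough noise. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), 379--423.

\bibitem{JOQ} M. Jolis, S. Ortiz-Latorre and L. Quer-Sardanyons. Convergence in law for quasi-linear SPDEs. arXiv:2505.22493.

\bibitem{Kunita} H. Kunita. {\em Stochastic Flows and Stochastic Differential Equations.} Cambridge University Press, 1990.

\bibitem{LW} R. Li and R. Wang. Bi-parameter local linearization for the stochastic wave equation with rough noise. arXiv:2609.34066.

\bibitem{Liang} X. Liang. Parabolic Anderson model with rough initial condition: continuity in law of the solution. arXiv:2312.08607.

\bibitem{LHW} S. Liu, Y. Hu and X. Wang. Nonlinear stochastic wave equation driven by rough noise. {\em J. Differential Equations} 331 (2022), 99--161.

\bibitem{MMP} C. Mueller, L. Mytnik and E. Perkins. Nonuniqueness for a parabolic SPDE with $\frac34-\eps$-H\"older diffusion coefficients. {\em Ann. Probab.} 42 (2014), 2032--2112.

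\bibitem{QTWX} B. Qian, M. Tong, R. Wang and Y. Xiao. Local linearization and exact oscillations for the nonlinear stochastic heat equation with spatially rough noise. arXiv:2610.19535.

\bibitem{Slepian} D. Slepian. The one-sided barrier problem for Gaussian noise. {\em Bell System Tech. J.} 41 (1962), 463--501.

\bibitem{Tao} W. Tao. On weak convergence of stochastic wave equation with colored noise on $\R$. arXiv:2408.10326.

\bibitem{Tsirelson} B. S. Tsirelson. An example of a stochastic differential equation having no strong solution. {\em Theory Probab. Appl.} 20 (1975), 416--418.

\end{thebibliography}

\end{document}
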